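# Nonperturbative characterization of domain wall dynamics in a detuned phase-bistable oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parametrically driven Ginzburg–Landau equation with detuning has a pair of Bloch walls whenever its Ising wall is unstable. The proof needs no small parameter and holds for a general saturation law. The phase of these walls is strictly monotone, and their direction of motion is fixed by their chirality. We derive relations between velocity, core intensity and core phase gradient of the kind measured in a photorefractive oscillator. For cubic saturation we also show that the Ising–Bloch bifurcation is supercritical at every detuning.

PACS numbers: 42.65.Sf, 47.54.+r, 42.65.Hw

## I. Introduction

A parametrically driven medium can oscillate in either of two states of opposite phase, and regions occupied by different states are separated by domain walls (DWs). The field vanishes at the core of an Ising wall, whereas in a Bloch wall it turns around zero in one of two senses. In nonvariational systems this chirality sets the wall in motion. The passage from one type of wall to the other is the nonequilibrium Ising–Bloch transition (NIBT) [1].

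Esteban-Martín et al. observed the NIBT in a photorefractive oscillator, with detuning as the control parameter [2]. They then measured the intensity $I_0$ and the phase gradient $\nabla\phi_0$ at the wall core [3]. They found a power law between the two, with logarithmic slope between $-0.67$ and $-0.56$, and a velocity linear in the chirality parameter $\chi_0=I_0\nabla\phi_0$ of Ref. [4]. They also found that a moving wall is always brighter at its back. That asymmetry appears in simulations [5], and a link between the signs of velocity and chirality has recently been found numerically in Kerr resonators [6].

The analytical theory of moving walls in the Ginzburg–Landau equation is local. Coullet et al. [1] perturbed the explicit wall of the variational problem [7]; see also [8]. Skryabin et al. [9] analyzed the stability of the Ising wall and gave a weakly nonlinear theory, and Refs. [10,11] derived amplitude equations near the NIBT. Global pictures are available for activator–inhibitor fronts, where a separation of scales can be used [12]. To our knowledge, the existence of moving Bloch walls in the Ginzburg–Landau equation far from both the variational limit and the threshold has rested on simulations.

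Our aim is to prove their existence throughout the region where the Ising wall is unstable, when detuning is the nonvariational term, and to determine their properties there. The key observation is that two real components of the field obey linear equations with a common potential, so that Sturm's theory applies although the problem is neither variational nor order preserving.

## II. Model

We consider

$$\partial_tA=\gamma A^*+(\mu+i\nu)A+\partial_x^2A-f(|A|^2)A, \tag{1}$$

where $\gamma$ is the pump, $\mu$ the linear gain, $\nu$ the detuning, and $f$ a smooth real function on $[0,\infty)$. For $\gamma>|\nu|$ we define

$$\Gamma=\sqrt{\gamma^2-\nu^2},\qquad G=2\Gamma,\qquad q(I)=\mu+\Gamma-f(I).$$

We call the parameters *admissible* if, in addition:

- $q$ has a single zero $I=R^2>0$, and $M=-2R^2q'(R^2)$ is positive;
- $\liminf_{I\to\infty}f(I)>\mu+\gamma$.

Admissibility is assumed throughout. The cubic law $f=I$ only requires $\mu+\Gamma>0$. The saturable law $f=sI/(1+I)$ also requires $s>\mu+\gamma$.

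Write $A=e^{i\phi_s}(u+iv)$ with $\gamma e^{2i\phi_s}=\Gamma+i\nu$. A DW of velocity $c$ is a function of $\xi=x-ct$ that satisfies

$$u''+cu'+qu=2\nu v, \tag{2}$$

$$v''+cv'+(q-G)v=0, \tag{3}$$

with $(u,v)\to(\pm R,0)$ as $\xi\to\pm\infty$. Here $q$ is evaluated at $I=u^2+v^2$. The combination $z=u-2\nu v/G$ obeys

$$z''+cz'+qz=0. \tag{4}$$

For a homogeneous field, $z$ keeps its sign and $v/z$ decays as $e^{-Gt}$. Hence the line $z=0$ separates the basins of the two locked phases. We call a DW *simple* if it meets this line exactly once, and we place that point at $\xi=0$. This singles out individual walls from complexes of several walls.

The mirror transformation $(u,v)(\xi)\to-(u,v)(-\xi)$, $c\to-c$ maps simple DWs to simple DWs. So does $(v,\nu)\to(-v,-\nu)$.

The Ising wall has $v=0$, $c=0$ and $u=U$, where $U$ is the odd increasing solution of

$$U'^2=F(U^2),\qquad F(I)=\int_I^{R^2}q(s)\,ds.$$

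Note that $F>0$ for $I\ne R^2$. The linearization of Eq. (1) about this wall is triangular, with diagonal entries

$$L=\partial^2+q(U^2)+2U^2q'(U^2),\qquad \partial^2+q(U^2)-G.$$

Since $LU'=0$ and $U'>0$, the top of the spectrum of $L$ is the simple eigenvalue $0$. The potential $q(U^2)$ is positive and localized, so $\partial^2+q(U^2)$ has a largest eigenvalue $G_c>0$. Let $\psi>0$ be its eigenfunction, with $\psi(0)=1$. The Ising wall is therefore linearly unstable exactly when $G<G_c$.

For the cubic law,

$$U=R\tanh(R\xi/\sqrt2),\qquad \psi=\operatorname{sech}(R\xi/\sqrt2),\qquad G_c=R^2/2,$$

and one recovers the known instability condition $3\Gamma<\mu$ (see [1,8,9]).

## III. Characterization of the DWs

We begin with two estimates for the tails. Let $d=u\mp R$ and $N_\pm=d^2+Kv^2$. Near $(\pm R,0)$ we have, up to quadratic terms,

$$d''+cd'=Md+2\nu v,\qquad v''+cv'=Gv.$$

For $K$ large there are thus $b,\delta>0$ such that $N_\pm''+cN_\pm'\ge bN_\pm$ wherever $N_\pm\le\delta$. If $N_\pm\le\delta$ on a half-line with endpoint $\xi_1$, the maximum principle gives

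$$N_\pm\le\delta e^{-b'|\xi-\xi_1|}\quad\text{on that half-line}, \tag{5}$$

for some $b'>0$. By the equations, the derivatives also decay exponentially. The constants are uniform for bounded $c$ and for parameters in a compact admissible set. We take $\delta$ so small that $\pm z>0$ wherever $N_\pm\le\delta$.

Next, let $V$ be any solution of the linear equation (3) that tends to zero at an end where $q\to0$. Comparison with exponentials gives, at that end,

$$|V|+|V'|=O\big(e^{-c\xi/2-k'|\xi|}\big)\quad\text{for all } 0<k'<k=\sqrt{G+c^2/4}. \tag{6}$$

Now take a simple DW, and let $V\not\equiv0$ solve Eq. (3) and decay at both ends. By Eqs. (3) and (4),

$$\Omega=e^{c\xi}(zV'-Vz')\quad\text{satisfies}\quad \Omega'=Ge^{c\xi}zV. \tag{7}$$

Since $k>|c|/2$, Eq. (6) gives $\Omega(\pm\infty)=0$.

Let $(\xi_1,\xi_2)$ be a maximal interval, possibly infinite, on which $V\neq0$. Suppose that $z$ has no zero in it. Changing signs in the linear equations, we may assume $V,z>0$ there. Then $\Omega(\xi_1)\ge0\ge\Omega(\xi_2)$, although $\Omega$ is strictly increasing. Hence every such interval contains a zero of $z$. As $z$ has only one zero, $V$ has none.

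If $V>0$, then $\Omega$ decreases for $\xi<0$ and increases for $\xi>0$. Therefore

$$zV'-Vz'<0\quad\text{everywhere}. \tag{8}$$

We apply this to $V=v$. If $\phi$ is the phase of the field, the chirality density is

$$\chi(\xi)=I\phi'=uv'-vu'=zv'-vz'.$$

Thus a simple DW with $v\not\equiv0$ never vanishes, and its phase turns strictly monotonically through $\pi$. These are the DWs that we call Bloch walls.

## IV. Dynamics of DWs

Multiply Eq. (2) by $u'$ and Eq. (3) by $v'$, add, and integrate. Since $\int\chi=-2\int vu'$, we obtain

$$c\int|A'|^2\,d\xi=-\nu\int\chi\,d\xi. \tag{9}$$

This is the exact form of the solvability condition of Ref. [1]. It determines the direction of motion because, by Eq. (8), $\chi$ has a fixed sign. If $v\equiv0$, it gives $c=0$, so that $u'^2=F(u^2)$ and $u=U$. We have proved the following.

**Theorem 1.** *Every simple DW is either the static Ising wall or a Bloch wall with nonzero intensity and strictly monotone phase. For $\nu\ne0$ every Bloch wall moves, and $c$ has the sign of $-\nu\chi$.*

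### Bounds on intensity and velocity

The smallest eigenvalue of the quadratic form $2\nu uv+Gv^2$ is $\Gamma-\gamma$. Hence

$$\tfrac12(I''+cI')=|A'|^2-qI+2\nu uv+Gv^2\ge[f(I)-\mu-\gamma]\,I .$$

At a maximum of $I$ we must have $f(I)\le\mu+\gamma$. By admissibility all DWs obey a bound $I\le I_{\max}$, locally uniform in the parameters. For simple DWs the monotonicity of the phase then gives

$$\int|\chi|\,d\xi\le\pi I_{\max}. \tag{10}$$

To bound $c$ we adapt the commutation argument of Ashbaugh and Benguria [13]. For a Bloch wall with $v>0$, put

$$P=e^{c\xi/2}v,\qquad Z=e^{c\xi/2}z,\qquad Y=-P'/P.$$

Then $Y'=Y^2+q-k^2$. A solution of this equation defined on the whole line satisfies $Y^2\le\sup|q-k^2|$, since otherwise it would blow up.

The function $w=Z'+YZ=-\Omega/P$ is positive. Differentiation gives $w'=Yw-GZ$ and $w''=(Y'+Y^2-G)w$. For compactly supported $h$ it follows that

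$$\int\big[h'^2+(Y'+Y^2-G)h^2\big]=\int w^2\big[(h/w)'\big]^2\ge0 .$$

By Eq. (6) and a cutoff, the inequality extends to $h=P^2$. Integration by parts gives $\int P^4Y'=4\int P^4Y^2$, and so

$$G\int P^4\le9\int P^4Y^2=3\int P^4(q-k^2).$$

Every Bloch wall therefore satisfies

$$\frac{c^2}{4}+\frac{4G}{3}<\max_\xi q\big(I(\xi)\big). \tag{11}$$

For the cubic law, with $I_0=\min I$, this reads

$$\frac{c^2}{4}+I_0<\mu-\frac53\Gamma. \tag{12}$$

### Asymmetry of the intensity

Suppose $G<M$. For the cubic law $M=2R^2$, so Eq. (11) makes this automatic. In either tail,

$$d''+cd'-[M+o(1)]d=[2\nu+o(1)]v .$$

The operator on the left maps $v>0$ to $[G-M+o(1)]v<0$. The maximum principle then gives $|d|\le Cv$. The bounded ratio $r=d/v$ obeys

$$r''-2Yr'-[M-G+o(1)]r=2\nu+o(1).$$

Translate along sequences that realize the upper and lower limits of $r$. The limiting functions have a maximum and a minimum, respectively, at the origin. Evaluating the equation there shows that $r\to-2\nu/(M-G)$. Consequently

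$$\frac{I-R^2}{v}\to\mp\frac{4\nu R}{M-G}\qquad(\xi\to\pm\infty). \tag{13}$$

By Theorem 1, $c$ has the sign of $\nu v$. The intensity thus lies above the background in the tail behind a moving wall, and below it in the tail ahead. This is the sense of the asymmetry reported in [3,5].

## V. Existence of Bloch walls

We now come to the main result.

**Theorem 2.** *For all admissible parameters with $G<G_c$, Eq. (1) has two Bloch walls that are mirror images of each other. For $\nu\neq0$ they have opposite nonzero velocities. For the cubic law this covers the entire region*

$$0<3\sqrt{\gamma^2-\nu^2}<\mu .$$

We continue the walls from the threshold by topological degree. Following a branch by its nodal properties is an idea of Rabinowitz [14], and fixing the velocity through a normalization inside a degree argument follows Ref. [15]. The main difficulty is to show that the wall cannot split into several fronts along the way. By symmetry we take $\nu\ge0$ and $v\ge0$, so that $c\ge0$.

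### A simple wall cannot split

**Lemma.** *Let a sequence of such simple DWs have parameters that converge to admissible values. Then a subsequence converges to a simple DW, uniformly together with first derivatives, and its tails decay at a uniform exponential rate.*

*Proof.* The intensities and velocities are bounded by Sec. IV. Any sequence of translates therefore has a subsequence that converges locally in $C^2$ to a bounded solution of Eqs. (2) and (3). We call such a solution a limit profile. It has $c\ge0$, $v\ge0$, $\chi\le0$ and, by Eq. (10), integrable $\chi$.

*Step 1. A limit profile is constant if $z$ does not change sign and $(u,v)$ tends to $(R,0)$ or $(-R,0)$ as $\xi\to+\infty$.*

By Eq. (4), $z$ has no zero. By Eq. (7), $e^{c\xi}\chi$ is monotone, and it vanishes at $+\infty$ by Eq. (6). It also vanishes at $-\infty$: for $c>0$ because $\chi$ is bounded, and for $c=0$ because $\chi$ is monotone and integrable. Hence $zv\equiv0$, and so $v\equiv0$.

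Now $E=u'^2-F(u^2)$ satisfies $E'=-2cu'^2\le0$ and $E(+\infty)=0$. Thus $u'^2\ge F(u^2)$. If $u'$ vanishes somewhere, then $u^2=R^2$ there and $u$ is constant. Otherwise $u$ is strictly monotone and of one sign, and its limit $\ell$ at $-\infty$ satisfies $F(\ell^2)=0$. This forces $\ell=u(+\infty)$, which is impossible.

*Step 2. The right tails are uniform.*

Let $\xi_n>0$ be the last point at which the $n$th wall has $N_+=\delta$. Suppose $\xi_n\to\infty$. Translation by $\xi_n$ gives a limit profile with $z\ge0$, $N_+(0)=\delta$, and $N_+\le\delta$ on $[0,\infty)$. By Eq. (5) it tends to $(R,0)$, contradicting Step 1. Hence $\xi_n$ is bounded.

The limit of the untranslated walls therefore tends to $(R,0)$ at $+\infty$. Its component $z$ is a nontrivial solution of Eq. (4) with $\xi z\ge0$, so it vanishes only at $\xi=0$.

*Step 3. This limit tends to $(-R,0)$ at $-\infty$.*

Either $v\equiv0$, or $v>0$ and $(z/v)'=-\chi/v^2\ge0$. In both cases $v\le C|z|$ for $\xi\le-1$. Integrating $\chi'+c\chi=Gzv$ shows that $|z|v$ is integrable on this half-line. So is $v^2$, and since $v'$ is bounded, $v\to0$.

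Put $y=-z>0$ for $\xi\le-1$. As $I\le C'y^2$, there is $y_*>0$ such that $q>0$ wherever $y<y_*$. At such points $(e^{c\xi}y')'<0$. Suppose that $y<y_*$ and $y'\ge0$ at some point. Moving to the left, $y$ stays below $y_*$ and $e^{c\xi}y'$ increases. Since $c\ge0$, $y$ then reaches zero at a finite distance, which is impossible. Thus $y'<0$ wherever $y<y_*$, and therefore $y\ge\min\{y_*,y(-1)\}$.

It follows that the lower and upper limits $\ell_1\le\ell_2$ of $-u$ at $-\infty$ are positive. Translate along sequences that realize them. We obtain solutions with $v\equiv0$ for which $-u$ has minimum $\ell_1$ and maximum $\ell_2$, respectively. Equation (2) at these extrema gives $q(\ell_1^2)\le0\le q(\ell_2^2)$. Hence $\ell_1=\ell_2=R$.

*Step 4. The left tails are uniform.*

Choose $\xi_*<0$ such that the limit has $N_-<\delta/2$ on $(-\infty,\xi_*]$. Suppose that infinitely many walls reach $N_-=\delta$ on this half-line, and let $\zeta_n$ be the largest point of it where this happens. Local convergence implies $\zeta_n\to-\infty$. Translation by $\zeta_n$ gives a limit profile with $z\le0$, $N_-(0)=\delta$, and $N_-\le\delta$ on $[0,\infty)$. This contradicts Eq. (5) and Step 1.

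Equation (5) now holds in both tails outside a fixed interval, and the Lemma follows. ∎

### Continuation from the threshold

*Proof of Theorem 2.* Let $G_0<G_c$ be the given value of $G$. We let $G\ge G_0$ vary with $\nu$ and $\mu+\Gamma$ fixed. This leaves $q$, $U$ and $G_c$ unchanged. The parameters remain admissible, because $\mu+\gamma$ does not increase with $G$.

Set $v=\varepsilon V$ and consider

$$\begin{aligned}
&u''+cu'+qu=2\nu\varepsilon V,&& u(0)=2\nu\varepsilon/G,\\
&V''+cV'+(q-G)V=0,&& V(0)=1,
\end{aligned} \tag{14}$$

with $q=q(u^2+\varepsilon^2V^2)$ and $(u,V)\to(\pm R,0)$. The unknowns are $u,V,c,G$, and $\varepsilon$ is the parameter.

Let $\Sigma$ be the set of solutions with $\varepsilon\ge0$ and $G\ge G_0$ for which $z$ has exactly one zero. By Sec. III, $V>0$ on $\Sigma$. Points of $\Sigma$ with $\varepsilon>0$ are Bloch walls. The only point with $\varepsilon=0$ is the *Ising point* $(u,V,c,G)=(U,\psi,0,G_c)$.

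Put $a=u-U$. Let $X$ be the Banach space of $C^1$ pairs $\Phi=(a,V)$ with finite norm $\sup e^{\sigma|\xi|}(|\Phi|+|\Phi'|)$.

For small $\sigma>0$, the set $\Sigma$ is compact in $[0,\infty)\times X\times\mathbb R^2$. Indeed, $\varepsilon$, $c$ and $G$ are bounded by Sec. IV, and the Lemma controls $u$ and $\varepsilon V$. The Riccati equation for $Y$ bounds $V'/V$ uniformly, which controls $V$ on bounded intervals. Finally, Eq. (6) holds uniformly because $q\to0$ uniformly in the tails.

Write the differential equations in (14) as $D\Phi=\mathcal N$, where

$$D\Phi=\big(a''+ca'-Ma-2\nu\varepsilon V,\;\;V''+cV'-GV\big),$$

$$\mathcal N=\big(-cU'-[qu-q(U^2)U+Ma],\;\;-qV\big).$$

Restrict $(c,G)$ to a closed rectangle in $G>0$ whose interior contains all values taken on $\Sigma$. The operator $D$ is triangular with constant coefficients, and its inverse is convolution with an exponentially decaying kernel. Take $2\sigma$ smaller than the decay rates of this kernel and of $U'$.

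On bounded sets, $\mathcal N=O(e^{-2\sigma|\xi|})$, since apart from $cU'$ it is at least quadratic in decaying quantities. The same bound holds for $D^{-1}\mathcal N$ and its first two derivatives. By the Arzelà–Ascoli theorem,

$$\mathcal K_\varepsilon(\Phi,c,G)=\big(D^{-1}\mathcal N,\;\;c+a(0)-2\nu\varepsilon/G,\;\;G+V(0)-1\big)$$

is a compact map into $X\times\mathbb R^2$, jointly continuous in all variables. Its fixed points are the solutions of Eq. (14).

The Ising point is a nondegenerate fixed point of $\mathcal K_0$. To see this, denote variations by a dot. The first linearized equation is

$$L\dot u+\dot c\,U'=0,\qquad \dot u(0)=0.$$

Projection on $U'$ gives $\dot c=0$. Then $\dot u$ is a multiple of $U'$, and so $\dot u=0$. The second equation becomes

$$[\partial^2+q(U^2)-G_c]\dot V=\dot G\,\psi,\qquad \dot V(0)=0,$$

which likewise gives $\dot G=0$ and $\dot V=0$. The Leray–Schauder index of the Ising point is therefore $\pm1$.

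We use two standard facts [14,16]:

1. If no connected subset of a compact metric space joins two disjoint closed sets, the space splits into two disjoint compact parts, each containing one of them.
2. If a bounded, relatively open subset of $[0,\infty)\times X\times\mathbb R^2$ has no fixed point on its boundary, the degree of $\mathrm{id}-\mathcal K_\varepsilon$ on its $\varepsilon$-slices is independent of $\varepsilon$.

Suppose that no connected subset of $\Sigma$ joins the Ising point to the level $G=G_0$. By fact 1, $\Sigma$ has a compact, relatively open part $\Sigma_1$ that contains the Ising point and on which $G>G_0$.

The zero of $z$ is simple and $z(\pm\infty)=\pm R$. Having exactly one zero is therefore preserved under small perturbations in $X$. Hence every fixed point with $\varepsilon\ge0$ close enough to $\Sigma_1$ belongs to $\Sigma_1$, and fact 2 applies to a small neighbourhood of $\Sigma_1$. But the degree is $\pm1$ at $\varepsilon=0$ and is $0$ for large $\varepsilon$, where the slice is empty. This is a contradiction.

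A connected set of solutions thus joins the Ising point to $G=G_0$. There $\varepsilon>0$, because $G_0\ne G_c$. This gives a Bloch wall, and the mirror transformation gives its partner. ∎

## VI. Chirality

We now turn to the quantities measured in [3]. Let the core $\xi_0$ of a Bloch wall be a point where $I$ takes its minimum $I_0$. Since $I'(\xi_0)=0$,

$$I_0^{1/2}\,|\nabla\phi_0|=|A'(\xi_0)|. \tag{15}$$

With $\chi_0=\chi(\xi_0)$, Eq. (9) takes the form

$$c=-\Lambda\nu\chi_0,\qquad \Lambda=\frac{\int\chi\,d\xi}{\chi_0\int|A'|^2d\xi}>0. \tag{16}$$

Take any sequence of Bloch walls whose parameters converge to admissible values. Use the symmetries to make $\nu\ge0$ and $v>0$, and write $v=\varepsilon V$ with $V(0)=1$. As in Sec. V, a subsequence of $(u,V,\varepsilon)$ converges with uniform tails. By Eq. (11), $I_0$ stays away from $R^2$, so we may assume that $\xi_0$ converges too.

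In $\Lambda$ we may replace $\chi$ by $\chi/\varepsilon=zV'-Vz'$. By Eq. (8) the limit of this function is strictly negative, even when $\varepsilon\to0$. Hence $\Lambda$ has a finite positive limit.

There are now two cases. If $\varepsilon$ has a positive limit, the limiting wall is a Bloch wall, and $I_0$ and $|A'(\xi_0)|$ have positive limits. If $\varepsilon\to0$, the limit is the Ising point. Then $I_0\to0$, $\xi_0\to0$, $|A'(\xi_0)|\to U'(0)$ and $\chi/\varepsilon\to U\psi'-\psi U'$. Since the sequence was arbitrary, we obtain the following.

**Theorem 3.** *On any compact set of admissible parameters, $I_0^{1/2}|\nabla\phi_0|$ and $\Lambda$ lie between two positive constants for all Bloch walls. If $I_0\to0$ along a sequence with convergent parameters in this set, the limit lies on the threshold $G=G_c$, and*

$$I_0^{1/2}|\nabla\phi_0|\to\sqrt{F(0)},\qquad \Lambda\to\frac{2\int\psi U'\,d\xi}{U'(0)\int U'^2\,d\xi}. \tag{17}$$

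For the cubic law, $U'(0)=R^2/\sqrt2$, $\int\psi U'=\pi R/2$ and $\int U'^2=2\sqrt2R^3/3$. Walls with a nearly dark core thus obey

$$|\nabla\phi_0|\simeq\frac{R^2}{\sqrt{2I_0}},\qquad c\simeq-\frac{3\pi\nu}{2R^4}\,\chi_0, \tag{18}$$

however large the detuning is.

The limiting exponent is $-1/2$ for every admissible saturation law. The explicit wall of the cubic law at $\nu=0$ [1,7] illustrates the effect of a finite core intensity. It has $|\nabla\phi_0|^2=R^2(R^2-I_0)/(2I_0)$, so at fixed $R$ the logarithmic slope is $-1/[2(1-I_0/R^2)]$. The slopes found in [3] would correspond to $I_0/R^2$ between $0.11$ and $0.25$. This comparison is only indicative, since the measured walls were accelerating on a nonuniform background.

## VII. The Ising–Bloch transition

Finally we determine how the branch leaves the threshold for $f=I$. Measure the field in units of $R$, length in units of $\sqrt2/R$, and time in units of $2/R^2$. Then $q=2(1-I)$, $G=4\Gamma/R^2$, $G_c=1$, and $2\nu$ becomes $\kappa=4\nu/R^2$. We write $T=\tanh\xi$ and $S=\operatorname{sech}\xi$, so that $L=\partial^2+2-6T^2$.

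It is convenient to centre the wall by $u(0)=0$ in Eq. (14). This does not alter the linearization at the Ising point. The implicit function theorem therefore gives a locally unique smooth branch in $\varepsilon$. By Sec. VI it contains, up to symmetry, all Bloch walls with nearby parameters and small $I_0$. By uniqueness and mirror symmetry, $c$ is odd and $G$ is even in $\varepsilon$. We expand

$$u=T-\varepsilon\kappa\eta+\varepsilon^2u_2+\dots,\qquad V=S(1-\varepsilon\kappa g)+\dots,$$

$$c=\varepsilon\kappa p+O(\varepsilon^3),\qquad G=1+\varepsilon^2G_2+O(\varepsilon^4).$$

At first order,

$$L\eta=pS^2-S,\qquad (S^2g')'=(4\eta-p)TS^2, \tag{19}$$

with $\eta$ even, $g$ odd and $\eta(0)=0$. Projection of the first equation on $S^2$ gives $p=3\pi/8$.

At second order,

$$Lu_2=2TS^2+\kappa^2(p\eta'+6T\eta^2-Sg),$$

and projection of the equation for $V$ on $S$ gives

$$2G_2=-\int\big[\kappa^2(p+4\eta)TS^2g+4TS^2u_2+2\kappa^2S^2\eta^2+2S^4\big]d\xi .$$

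Since $L(\xi S^2)=-4TS^2$, we have $-4\int TS^2u_2=\int\xi S^2Lu_2$. This eliminates $u_2$ and yields $G_2=-1-\beta\kappa^2$, where

$$\beta=\int_0^\infty\Big\{\big[(p+4\eta)TS^2+\xi S^3\big]g+(2-6\xi T)S^2\eta^2+p(1-2\xi T)S^2\eta\Big\}d\xi \tag{20}$$

is a pure number.

To find its sign, put $\eta=S^2H$ and $n=S^4H'$ for $\xi\ge0$. Then $n'=S^3(pS-1)$ and $n(0)=n(\infty)=0$. As $n'$ changes sign once, from positive to negative, $n\ge0$.

The function $n-S^3T/3$ also vanishes at $0$ and $\infty$. Its derivative $S^4(p-4S/3)$ changes sign once, from negative to positive, so $n\le S^3T/3$. Thus $0\le H'\le\frac13\sinh\xi$, and

$$0\le\eta\le\tfrac13S(1-S)\le\tfrac1{12}.$$

The second equation in (19) then gives

$$g'=\frac p2-\frac4{S^2}\int_\xi^\infty TS^2\eta\;\ge\;\frac p2-\frac16>0 .$$

Insert these bounds in Eq. (20), discard nonnegative terms, and use $\int_0^\infty\xi TS^2\,d\xi=1/2$. We find

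$$\beta\ge\frac p2\Big(\frac p2-\frac16\Big)-\frac1{48}-\frac p{12}>\frac18 .$$

Hence $G_2<0$ for all $\kappa$. At threshold $R^2=4\mu/3$ and $\kappa=3\nu/\mu$. Returning to the original units gives the last result.

**Theorem 4.** *For the cubic law the NIBT is supercritical at every detuning. Along the bifurcating branch,*

$$c^2=\frac{81\pi^2}{128}\,\frac{\nu^2(\mu-3\Gamma)}{\mu^2+9\beta\nu^2}\,[1+o(1)]\qquad\text{as } 3\Gamma\uparrow\mu, \tag{21}$$

*with $\beta>1/8$ given by Eq. (20).*

For $|\nu|\ll\mu$ this reduces to the perturbative velocity of Ref. [1] near threshold. In this model, therefore, hysteresis such as that observed in [2,3] cannot come from a subcritical bifurcation. Equation (12) also excludes all Bloch walls for $\Gamma\ge3\mu/5$. We have not excluded Bloch walls far from the Ising wall in the remaining window $\mu/3\le\Gamma<3\mu/5$.

## VIII. Conclusions

We have proved that the detuned, parametrically driven Ginzburg–Landau equation has Bloch walls wherever its Ising wall is unstable, for a general saturation law and without a small parameter. Every simple wall is either the static Ising wall or has a strictly monotone phase, whose sense of rotation, together with the sign of the detuning, fixes the direction of motion. The three regularities found experimentally in [3] have counterparts in Eqs. (13), (16) and (17), with limiting exponent $-1/2$ and explicit coefficients.

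The results concern steady walls on a uniform background. We have not proved uniqueness or stability of the Bloch walls. Diffraction and nonlinear dispersion, which a quantitative model of the cavity would require, destroy the common potential in Eqs. (3) and (4) and are not covered.
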